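# Generalized critical values and the multiplicity of the discriminant: exact detection and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized critical values of a polynomial map $F$ on a smooth affine variety are exactly the values $c$ at which the multiplicity of the discriminant at $F-c$ jumps. This gives optimal degree bounds. In particular, a polynomial of degree $d\ge2$ in $n\ge2$ variables has at most $(d-1)^n$ generalized critical values and at most $(d-1)^{n-1}$ asymptotic critical values, and both bounds are attained. It has at most $(d-1)^n/(d+1)$ non-trivial asymptotic critical values; this is sharp for cubics and asymptotically sharp as $d\to\infty$. We also detect these values on a single curve, with a smaller degree bound than the super-polar curve of Jelonek and Tibăr when $n\ge3$.

## 1. Introduction

Let $X\subset\mathbb C^N$ be a smooth irreducible closed subvariety of dimension $n\ge1$, and let $F:\mathbb C^N\to\mathbb C^m$ be a polynomial map. Put
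$$\langle x\rangle=(1+|x|^2)^{1/2},\qquad \nu_F(x)=\min_{|\lambda|=1}\big\|\lambda\cdot dF(x)|_{T_xX}\big\| .$$
The set of *generalized critical values* of $F$ on $X$ is
$$K(F)=\{c:\ \exists\, x_k\in X,\ F(x_k)\to c,\ \langle x_k\rangle\nu_F(x_k)\to0\}.$$
Requiring $|x_k|\to\infty$ defines the set $K_\infty(F)$ of *asymptotic critical values*, also called Malgrange non-regular values. Thus $K(F)=K_0(F)\cup K_\infty(F)$, where $K_0(F)$ is the set of critical values of $F|_X$. The set $K(F)$ contains the bifurcation set $B(F)$ [KOS, J2].

For $f:\mathbb C^n\to\mathbb C$, let $TK_\infty(f)$ be the set of values of $f$ on the positive-dimensional components of $\operatorname{Sing}f$. Following [JT], the *non-trivial* asymptotic critical values are the elements of $NK_\infty(f)=K_\infty(f)\setminus TK_\infty(f)$.

### Previous results

Let $f:\mathbb C^n\to\mathbb C$ have degree $d$. Jelonek and Kurdyka [JK1] proved $\#K_\infty(f)\le (d^n-1)/(d+1)$. Jelonek and Tibăr [JT] located $NK_\infty(f)$ using $n-1$ polar curves. They also showed that it is contained in the non-properness set of $f$ on the horizontal part of one "super-polar curve" of degree at most $d^{n-1}$. (A component is *horizontal* if $f$ is non-constant on it.) For $n,d\ge3$ and $NK_\infty(f)\neq\emptyset$ they deduced
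$$\#NK_\infty(f)\le\min\Big\{\frac{(d-1)^n-1}{d-2}-\sum_S\dim S\,\deg S,\ \ d^{n-1}-1-\sum_S\deg S\Big\},\tag{1}$$
where $S$ runs over the positive-dimensional components of $\operatorname{Sing}f$. These are the best unconditional bounds I know for $n\ge3$.

Jelonek [J1] obtained $\#K(f)\le(d-1)^n$ and $\#K_\infty(f)\le(d-1)^{n-1}$ under an extra hypothesis: $f$ has only finitely many limit values along sequences with $x_k\to\infty$ and $df(x_k)\to0$. For $n=2$, Gwoździewicz and Płoski [GP] bounded the number of critical values at infinity by $\max(1,d-3)$, and [GS] gives examples with $(d-2)/2$ such values.

For dominant maps $\mathbb C^n\to\mathbb C^m$ of degree at most $d$, the set $K(F)$ lies in a hypersurface of degree at most $(md-m+1)^n$ by [JK2], which also treats general $X$. By [BFS], $K_\infty(F)$ lies in a hypersurface of degree at most $m^{n-m+1}(d-1)^{n-m}(d+1)^m$.

### New results

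Throughout, $d\ge2$ and $1\le m\le n+1$. (The case $m=n+1$, where every point is critical, is needed for hyperplane sections.) Let $V=V_d$ be the space of polynomial maps $\mathbb C^N\to\mathbb C^m$ of degree at most $d$. We assume only that $F\in V$ is non-constant on $X$. "General" means "in a suitable dense Zariski open set".

The *discriminant* $\Sigma\subset V$ is the closure of $\{P:0\in K_0(P)\}$. It is an irreducible hypersurface (Lemma 5); let $\Delta$ be an irreducible equation of it. For $X=\mathbb C^n$ and $m=1$, this is the classical discriminant of forms of degree $d$ in $n+1$ variables. Expand
$$\Delta(F-c+\varepsilon G)=\varepsilon^rR_F(c,G)+O(\varepsilon^{r+1}),$$
where $R_F$ is a nonzero polynomial on $\mathbb C^m\times V$. Then $r=\min_c\operatorname{mult}_{F-c}\Sigma$.

**Theorem A (exact detection).**
$$K(F)=\{c:\ R_F(c,G)=0\text{ for all }G\in V\}=\{c:\ \operatorname{mult}_{F-c}\Sigma>r\}.$$

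This description involves no generic choice and produces no superfluous values. For $m=1$, it says that $K(F)$ is the set of roots of the greatest common divisor of the coefficients of $R_F\in\mathbb C[c][G]$.

Let $\delta(X,m,d)$ be the degree in $c$ of the polynomial $(P,c)\mapsto\Delta(P-c)$.

**Theorem B (optimal degree bounds).**

1. $K(F)$ is the common zero set of polynomials of degree at most $\delta(X,m,d)$, not all zero. For general $F$, no nonzero polynomial of smaller degree vanishes on $K_0(F)$.
2. $\delta(\mathbb C^n,m,d)=\binom n{m-1}d^{m-1}(d-1)^{n-m+1}$.
3. Let $X=\mathbb C^n$, $n\ge2$ and $m\le n$. Then a nonzero polynomial of degree at most $\binom{n-1}{m-1}d^{m-1}(d-1)^{n-m}$ vanishes on $K_\infty(F)$. This degree cannot be lowered.

Since $\binom{n-1}{m-1}\le m^{n-m}$, part 3 improves the bound of [BFS] by a factor of at least $m(d+1)$. The case $m=1$ removes the hypothesis in [J1] from the bounds above.

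**Corollary.** For every non-constant $f:\mathbb C^n\to\mathbb C$ of degree at most $d$, with $n,d\ge2$,
$$\#B(f)\le\#K(f)\le(d-1)^n,\qquad \#K_\infty(f)\le(d-1)^{n-1}.$$
These bounds are attained for all $n$ and $d$.

In the next two theorems $f$ is as in the Corollary. For an irreducible component $S$ of $\operatorname{Sing}f$, let $e_S\ge1$ be the Hilbert–Samuel multiplicity of the Jacobian ideal at the generic point of $S$. If $S$ is a point, this is its Milnor number.

**Theorem C (non-trivial values).** Summing over all irreducible components of $\operatorname{Sing}f$,
$$(d+1)\,\#NK_\infty(f)+\sum_Se_S\,(d-1)^{\dim S}\deg S\ \le\ (d-1)^n.\tag{2}$$
The maximum $M(n,d)$ of $\#NK_\infty(f)$ over all such $f$ satisfies
$$M(n,3)=2^{n-2},\qquad(\lfloor\sqrt d\rfloor-1)^2(d-1)^{n-2}\le M(n,d)\le\frac{(d-1)^n}{d+1}.$$
Hence $M(n,d)\sim(d-1)^n/(d+1)$ as $d\to\infty$, uniformly in $n$.

Inequality (2) improves both bounds in (1), including their correction terms, because $(d-1)^{k-1}\ge k$ for $d\ge3$ and $k\ge1$. For cubics it replaces $2^n-1$ by the exact value $2^{n-2}$. For $n=2$ and $d\ge3$, the upper bound for $M(n,d)$ agrees with [GP]. I do not determine $M(n,d)$ exactly in general.

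For a polynomial $q$ of degree at most two, let $\Gamma_q$ be the closure of
$$\{x\in\mathbb C^n:\ df(x)\ne0,\ dq(x)\in\mathbb C\,df(x)\}.$$
Call a branch of $\Gamma_q$ at infinity *critical* if, along it, $f$ has a finite limit and $|x|\,|df(x)|\to0$. Let $L_q$ be the set of these limits.

**Theorem D (one curve).** For general $q$, the set $\Gamma_q$ is a curve of degree at most $\sum_{j=0}^{n-1}(d-1)^j$. Its critical branches lie on horizontal components, and
$$K_\infty(f)=TK_\infty(f)\cup L_q .$$

So $\Gamma_q$ has the detection property of the super-polar curve, whose degree bound is $d^{n-1}=\sum_j\binom{n-1}j(d-1)^j$.

### Related ideas

At a projective hypersurface with isolated singularities, the multiplicity of the discriminant is the sum of the Milnor numbers [Di]. Theorem A can therefore be seen as an extension, to arbitrary singularities and to maps, of Parusiński's Milnor number criterion for the Malgrange condition [Pa]. For functions, Tibăr [Ti] has a different numerical criterion, using polar invariants.

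Taking the lowest coefficient of a perturbed resultant is Canny's device [Ca]; see also [Po]. One inclusion in Theorem A is modelled on Hironaka's theorem that the Whitney conditions imply equimultiplicity [Hi]. Lemma 2 is a version of the generalized Sard theorem of [KOS]. The curve $\Gamma_q$ is a holomorphic analogue of the Milnor sets used in [DT]. None of these results is used in the proofs, which rely on standard algebraic geometry and intersection theory [Fu].

## 2. A partial compactification

Let $\mathcal P=\mathbb P^N\times\mathbb P^{m-1}\times\mathbb P^{N-1}$, with homogeneous coordinates $y=(y_0,\dots,y_N)$, $\lambda$ and $p$. We regard $p$ as a covector on $\mathbb C^N$, and put $x=(y_1,\dots,y_N)/y_0$ when $y_0\neq0$. Let $h$ and $\xi$ be the hyperplane classes of the first and third factors.

Let $\mathcal L\to\mathcal P$ be the line bundle whose points are the quadruples $(y,\lambda,p,\tau)$, with $\tau\in\mathbb C$, modulo
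$$(y,\lambda,p,\tau)\sim(\alpha y,\ \beta\lambda,\ \gamma p,\ \alpha^{-1}\beta\gamma^{-1}\tau),\qquad\alpha,\beta,\gamma\in\mathbb C^*.$$
Define $Y^\circ\subset\mathcal L\times\mathbb C^m$ by
$$y_0\tau\ne0,\qquad x\in X,\qquad c=F(x),\qquad\lambda\cdot dF(x)=y_0\tau\,p\ \text{ on }T_xX.\tag{3}$$

Put $w=y_0\tau p$. The covectors $w$ that agree with $\lambda\cdot dF(x)$ on $T_xX$ form an affine bundle of rank $N-n$ over $X\times\mathbb P^{m-1}$, with $(\lambda,w)$ taken up to a common scalar. The set $Y^\circ$ is its open subset $\{w\ne0\}$, which is non-empty because $F|_X$ is non-constant. So $Y^\circ$ is irreducible of dimension $N+m-1$. If $y,\lambda,p$ are represented by unit vectors, then
$$|y_0|=\langle x\rangle^{-1},\qquad|\tau|=\langle x\rangle\,|w|.\tag{4}$$

Let $Y$ be the closure of $Y^\circ$; the Zariski and Euclidean closures agree. Put
$$E=Y\cap\{\tau=0\}\subset\mathcal P\times\mathbb C^m .$$
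Then $E$ is empty or of pure dimension $N+m-2$, and the projection $c:E\to\mathbb C^m$ is proper.

**Lemma 1.** We have $c(E)=K(F)$ and $c(E\cap\{y_0=0\})=K_\infty(F)$. At a point of $E$ with $y_0\ne0$, the point $x$ is critical for $F|_X$ and $c=F(x)$.

*Proof.* A point of $E$ is a limit of points of $Y^\circ$, along which $\langle x\rangle\nu_F(x)\le|\tau|\to0$ by (4). This gives both inclusions "$\subset$" and the last assertion.

Conversely, let $x_k$ be a sequence as in the definition of $K(F)$ or $K_\infty(F)$. Choose unit vectors $\lambda_k$ and extensions $w_k$ of $\lambda_k\cdot dF(x_k)|_{T_{x_k}X}$ with $|w_k|=\nu_F(x_k)$. After arbitrarily small perturbations in the affine bundle, we may assume $w_k\ne0$. We obtain points of $Y^\circ$ with $|\tau|\to0$. Since $\mathcal P$ is compact, a subsequence converges to the required point of $E$. ∎

Write $E_{c,\lambda}\subset\mathbb P^N\times\mathbb P^{N-1}$ for the fibre of $E$ over $(c,[\lambda])$.

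**Lemma 2.** The image of $E$ in $\mathbb C^m\times\mathbb P^{m-1}$ has dimension at most $m-1$. Every irreducible component of every non-empty $E_{c,\lambda}$ has dimension at least $N-1$.

*Proof.* Let $D$ be a component of $E$, and let $D'$ be a prime divisor above it in the normalization $\widetilde Y$. Near a general point of $D'$, both $\widetilde Y$ and $D'$ are smooth, and $D'=\{s=0\}$ for a local coordinate $s$. Choose holomorphic representatives $y,\lambda,p,\tau$ there. Then $s$ divides $\tau$, and $y_0$ is a unit times $s^a$ for some $a\ge0$. By (3), we have the identity of $1$-forms
$$\lambda\cdot dc=y_0\tau\sum_{j=1}^Np_j\,d\Big(\frac{y_j}{y_0}\Big)=\tau\sum_{j=1}^Np_j\Big(dy_j-y_j\frac{dy_0}{y_0}\Big).$$
The right side has the form $s\,\omega+g\,ds$ with $\omega$ and $g$ holomorphic. Hence $\lambda\cdot dc$ pulls back to zero on $D'$.

By generic smoothness, at a general point of $D'$ the covector $\lambda$ annihilates the tangent space of $c(D)$. So the image of $D$ lies in the projectivized conormal variety of $c(D)$, which has dimension $m-1$. The second assertion follows from the theorem on fibre dimensions. ∎

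**Lemma 3.** Let a vector bundle of rank $k$ on an irreducible variety $Z$ be generated by a finite-dimensional space of sections, and let $Z^\circ\subset Z$ be a dense Zariski open set. The zero locus of a general section is empty or of pure dimension $\dim Z-k$. It is the closure of its intersection with $Z^\circ$.

*Proof.* Vanishing at a given point imposes $k$ independent linear conditions. So the zero locus of a general section has dimension at most $\dim Z-k$, and its part in $Z\setminus Z^\circ$ has smaller dimension. Each of its components has dimension at least $\dim Z-k$ by Krull's theorem. ∎

Let $\mathcal Q$ be the rank $N-1$ bundle on $\mathcal P$ with fibres $(\mathbb C^N)^*/\mathbb Cp$. It satisfies $c_i(\mathcal Q)=\xi^i$. The next proposition shows that generalized critical values persist under a general perturbation.

**Proposition 4.** Let $D\subset E_{c,\lambda}$ be an irreducible closed subvariety of dimension $N-1$, and let $e\ge2$. For general $G\in V_e$ there are points $z_k\in Y^\circ$ converging to a point of $D$, and numbers $\varepsilon_k\ne0$, such that the coordinates $x_k,\lambda_k$ of $z_k$ satisfy
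$$\lambda_k\cdot d(F+\varepsilon_kG)(x_k)=0\ \text{ on }T_{x_k}X,\qquad\varepsilon_k\langle x_k\rangle^e\to0 .$$

*Proof.* The covector $\sigma_G=y_0^{e-1}\,\lambda\cdot dG(x)$ is polynomial of bidegree $(e-1,1)$ in $(y,\lambda)$. It is thus a section of $\mathcal O(e-1,1,0)^{\oplus N}$ on $\mathcal P$.

These sections generate the bundle. This is clear where $y_0\neq0$. At $y=(0,u)$, choose a linear form $l$ with $l(u)=1$. For any linear form $v$, the homogeneous polynomial
$$l^{e-1}v-\tfrac{e-1}e\,v(u)\,l^e\tag{5}$$
has differential $v$ at $u$, which proves the claim.

Let $\bar\sigma_G$ be the induced section of $\mathcal Q\otimes\mathcal O(e-1,1,0)$. Since $\lambda$ is constant on $D$, the top Chern class of this bundle has degree
$$\sum_{i=0}^{N-1}(e-1)^i\,(h^i\xi^{N-1-i}\cdot D)$$
on $D$. Every term is non-negative, and some term is positive because $h+\xi$ is ample on $D$. Hence $\bar\sigma_G$ vanishes at some point $z\in D$.

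Let $G$ be general. By Lemma 3, $\sigma_G$ has no zero on $D$, since $\dim D<N$. Again by Lemma 3, $z$ is a limit of zeros $z_k\in Y^\circ$ of $\bar\sigma_G$. With unit representatives we then have $\sigma_G(z_k)=\kappa_kp_k$, where $|\kappa_k|$ has a positive limit. Put
$$\varepsilon_k=-y_{0,k}^{\,e}\,\tau_k/\kappa_k .$$
Then $\varepsilon_k\lambda_k\cdot dG(x_k)=-y_{0,k}\tau_kp_k$, so the first assertion follows from (3). By (4), $|\varepsilon_k|\langle x_k\rangle^e=|\tau_k|/|\kappa_k|\to0$. ∎

## 3. Proof of Theorem A

Consider
$$I=\{(x,[\lambda],P)\in X\times\mathbb P^{m-1}\times V:\ P(x)=0,\ \lambda\cdot dP(x)|_{T_xX}=0\}.$$
The discriminant $\Sigma$ is the closure of the image of $I$ in $V$. The following lemma is standard for dual varieties.

**Lemma 5.** $\Sigma$ is an irreducible hypersurface. There is a dense Zariski open subset $\Sigma^\circ$ of its smooth locus such that every $P\in\Sigma^\circ$ has exactly one preimage $(x,[\lambda],P)\in I$, and
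$$T_P\Sigma=\{Q\in V:\ \lambda\cdot Q(x)=0\}.$$

*Proof.* The variety $I$ is a vector bundle of rank $\dim V-m-n$ over $X\times\mathbb P^{m-1}$. So it is smooth and irreducible of dimension $\dim V-1$.

Choose affine-linear functions $t_1,\dots,t_n$ that are local coordinates on $X$ centred at a point $x^0$. In the fibre of $I$ over
$$P=(t_1,\dots,t_{m-1},\ t_m^2+\dots+t_n^2),$$
the point $(x^0,[0:\dots:0:1])$ is isolated. (If $m=n+1$, the last component of $P$ is $0$.) Hence $\dim\Sigma=\dim V-1$.

By generic smoothness, $I\to\Sigma$ is a surjective submersion over a dense open subset $\Sigma^\circ$ of the smooth locus. A tangent vector to $I$ with components $\dot x\in T_xX$ and $Q\in V$ satisfies $Q(x)+dP(x)\dot x=0$, and hence $\lambda\cdot Q(x)=0$. This gives the formula for $T_P\Sigma$, since both sides are hyperplanes. The hyperplane determines $[\lambda]$ and $x$, as one sees by testing on maps $Q$ of degree at most one. ∎

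The two sets on the right in Theorem A are equal by the definition of multiplicity. Put
$$\Phi(\varepsilon,c,G)=\varepsilon^{-r}\Delta(F-c+\varepsilon G).$$
This is a polynomial, and $\Phi(0,c,G)=R_F(c,G)$.

**Suppose that $c\in K(F)$.** By Lemmas 1 and 2, some $E_{c,\lambda}$ contains an irreducible closed subvariety of dimension $N-1$. Apply Proposition 4 with $e=d$ and $G$ general. Then $\varepsilon_k\to0$, $\varepsilon_kG(x_k)\to0$ and $F(x_k)\to c$. So the points
$$c_k=F(x_k)+\varepsilon_kG(x_k)\in K_0(F+\varepsilon_kG)$$
tend to $c$. We have $\Phi(\varepsilon_k,c_k,G)=0$, and in the limit $R_F(c,G)=0$. This holds for general $G$, hence for all $G$.

**Suppose that $R_F(c,\cdot)\equiv0$.** After translating the target, we may assume $c=0$. Choose a unit vector $v\in\mathbb C^m$ such that $R_F(tv,G)$ is a nonzero polynomial in $(t,G)$. Put $\varphi(\varepsilon,t,G)=\Phi(\varepsilon,tv,G)$. Then
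$$\varphi(0,t,G)=t^k\psi(t,G),\qquad k\ge1,\quad\psi(0,\cdot)\not\equiv0 .$$

*Step 1: a holomorphic root on a fixed ball.* The map $(\varepsilon,t,G)\mapsto(\varepsilon,t,F-tv+\varepsilon G)$ is an automorphism of $\{\varepsilon\ne0\}$, and $\varepsilon$ does not divide $\varphi$. So $\varphi$ is irreducible. It has positive degree in $t$, and therefore
$$\operatorname{Res}_t(\varphi,\partial_t\varphi)=\varepsilon^j\rho(\varepsilon,G)\quad\text{with}\quad\rho(0,\cdot)\not\equiv0.$$
Choose $G_0$ with $\rho(0,G_0)\psi(0,G_0)\ne0$. There are an open ball $U\subset V$ centred at $G_0$ and $\eta>0$ such that $\rho(\varepsilon,G)\psi(t,G)\ne0$ whenever $|\varepsilon|,|t|\le\eta$ and $G\in\overline U$.

By Rouché's theorem, for all small $\varepsilon\ne0$ and all $G\in\overline U$, the polynomial $\varphi(\varepsilon,\cdot,G)$ has exactly $k$ roots in $|t|<\eta$, and they tend to $0$ uniformly in $G$ as $\varepsilon\to0$. They are simple because the resultant does not vanish. Since $U$ is simply connected, they are given by holomorphic functions on $U$. Choose one of them, $t_\varepsilon:U\to\mathbb C$. Let $U'$ be the concentric ball of half the radius. By Cauchy's estimates,
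$$\sup_{U'}\big(|t_\varepsilon|+\|dt_\varepsilon\|\big)\to0\qquad(\varepsilon\to0).\tag{6}$$

*Step 2: the size of the critical point.* The map $P_\varepsilon(G)=F-t_\varepsilon(G)v+\varepsilon G$ sends $U'$ into $\Sigma$. Its differential $Q\mapsto\varepsilon Q-dt_\varepsilon(Q)v$ has rank at least $\dim V-1$. So its image is not contained in $\Sigma\setminus\Sigma^\circ$.

Choose $G_\varepsilon\in U'$ with $P_\varepsilon(G_\varepsilon)\in\Sigma^\circ$, and let $(x_\varepsilon,\lambda_\varepsilon)$ be given by Lemma 5, with $|\lambda_\varepsilon|=1$. The differential of $P_\varepsilon$ at $G_\varepsilon$ takes values in the tangent space of $\Sigma$. Hence
$$\varepsilon\,\lambda_\varepsilon\cdot Q(x_\varepsilon)=(\lambda_\varepsilon\cdot v)\;(dt_\varepsilon)_{G_\varepsilon}(Q)\qquad\text{for all }Q\in V.$$
Let $Q$ run through the monomial basis of $V$. By (6), we obtain $|\varepsilon|\langle x_\varepsilon\rangle^d\to0$.

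*Step 3: conclusion.* The maps $G_\varepsilon$ stay bounded in $V$. The equations of $I$ therefore give
$$F(x_\varepsilon)=t_\varepsilon(G_\varepsilon)v-\varepsilon G_\varepsilon(x_\varepsilon)\to0,$$
$$\langle x_\varepsilon\rangle\nu_F(x_\varepsilon)\le\langle x_\varepsilon\rangle\,|\varepsilon|\,|\lambda_\varepsilon\cdot dG_\varepsilon(x_\varepsilon)|\le C|\varepsilon|\langle x_\varepsilon\rangle^d\to0 .$$
Thus $0\in K(F)$. ∎

## 4. Proof of Theorem B

**Part 1.** Write $\delta=\delta(X,m,d)$. The polynomial $R_F$ has degree at most $\delta$ in $c$, so the first assertion follows from Theorem A.

Since $\Sigma$ is invariant under $GL_m$, the polynomial $\Delta(P-tv)$ has degree $\delta$ in $t$ for every $v\ne0$. Take $v=(0,\dots,0,1)$. This polynomial is irreducible in $(P,t)$, and $(\Sigma\setminus\Sigma^\circ)+\mathbb Cv$ is not dense in $V$. Hence:

$(*)$ For general $P$, the line $P+\mathbb Cv$ meets $\Sigma$ in exactly $\delta$ points, all in $\Sigma^\circ$.

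If $F$ is general, then $(*)$ holds for $P=F-c$ with $c$ general. So a general line parallel to $v$ meets $K_0(F)$ in $\delta$ points. A nonzero polynomial vanishing on $K_0(F)$ therefore has degree at least $\delta$.

**Part 2.** By $(*)$ and Lemma 5, $\delta$ is the number of solutions $(x,[\lambda])\in\mathbb C^n\times\mathbb P^{m-1}$ of
$$P_1(x)=\dots=P_{m-1}(x)=0,\qquad\lambda\cdot dP(x)=0$$
for general $P$. On $\mathbb P^n\times\mathbb P^{m-1}$ these become $m-1$ equations of bidegree $(d,0)$ and $n$ equations of bidegree $(d-1,1)$. At each affine point they are independent linear conditions on $P$, so the affine solutions are simple by Bertini's theorem.

There are no solutions at infinity. Indeed, by (5), the differentials at $u\ne0$ of the degree $d$ parts of the $P_i$ can be prescribed arbitrarily. On $\{y_0=0,\ \lambda_m\ne0\}$, which has dimension $n+m-2$, the equations therefore impose $n+m-1$ independent conditions on $P$. On $\{y_0=\lambda_m=0\}$, which has dimension at most $n+m-3$, they impose at least $n+m-2$.

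By Bézout's theorem, $\delta$ is the coefficient of $h^n\ell^{m-1}$ in $(dh)^{m-1}((d-1)h+\ell)^n$. This is the stated number.

**Part 3.** Here $N=n$. Put $\delta'=\delta(\mathbb C^{n-1},m,d)$. Apply Lemma 3 on $Y$ to $\mathcal Q$ and to $\mathcal O(1,0,0)$. It shows that a general linear form $l$ on $\mathbb C^n$ has the following properties.

(a) $Y\cap\{[p]=[l]\}$ is the closure of its intersection with $Y^\circ$.

(b) For all but finitely many $s\in\mathbb C$, the set $Y\cap\{l(y_1,\dots,y_n)=sy_0\}$ is the closure of its intersection with $Y^\circ$.

Since $n\ge2$, we may also assume that $F$ is non-constant on $A_s=\{l=s\}\cong\mathbb C^{n-1}$ for the values $s$ in (b). Fix a sequence $s_k\to\infty$ of such values. By part 1, there are nonzero polynomials $H_k$ of degree at most $\delta'$ vanishing on $K(F|_{A_{s_k}})$. After normalizing them and passing to a subsequence, $H_k\to H\ne0$. We show that $H$ vanishes on $K_\infty(F)$.

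Let $c\in K_\infty(F)$. By Lemma 1, some component $D$ of some $E_{c,\lambda}$ contains a point with $y=(0,u)$. There are two cases.

*Case 1: the projection of $D$ to $\mathbb P^n$ has positive dimension, or $l(u)=0$.* Then this projection meets the projective closure of every $A_{s_k}$. By (b) and (4), each $A_{s_k}$ contains a sequence along which $F\to c$ and $\langle x\rangle\nu_F\to0$. Restriction to $A_{s_k}$ does not increase $\nu_F$, so $c\in K(F|_{A_{s_k}})$. Thus $H_k(c)=0$ for all $k$, and $H(c)=0$.

*Case 2: the projection is the single point $(0:u)$, and $l(u)\ne0$.* By Lemma 2, $D=\{(0:u)\}\times\mathbb P^{n-1}$. So $D$ contains a point $z$ with $[p]=[l]$. By (a) and curve selection, there is a holomorphic map from a disc to $Y$ that sends the centre to $z$ and the punctured disc into $Y^\circ\cap\{[p]=[l]\}$.

On this disc $l(x)$ has a pole at the centre. For large $k$ it therefore takes the value $s_k$, at points tending to the centre. We obtain $x_k\in A_{s_k}$ with $F(x_k)\to c$ and $\lambda_k\cdot dF(x_k)\in\mathbb Cl$. Then $x_k$ is a critical point of $F|_{A_{s_k}}$. Hence $H_k(F(x_k))=0$, and again $H(c)=0$.

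For optimality, take $F(x)=P(x_1,\dots,x_{n-1})$ with $P$ general. Then $K_\infty(F)\supset K_0(P)$, and part 1 applies to $P$. ∎

The Corollary is the case $m=1$, together with the inclusions $K_0(f)\subset B(f)\subset K(f)$.

## 5. Proofs of Theorems C and D

Now $X=\mathbb C^n$, $m=1$ and $\lambda=1$. By Lemma 2, each component $D$ of $E$ lies over a single value $c$. It is thus an $(n-1)$-dimensional subvariety of $\mathbb P^n\times\mathbb P^{n-1}$.

**Lemma 6.** For every $c\in NK_\infty(f)$, some component $D_c$ of $E$ over $c$ is contained in $\{y_0=0\}$.

*Proof.* By Lemma 1, some component over $c$ meets $\{y_0=0\}$. If it were not contained there, its points with $y_0\ne0$ would give an unbounded set of critical points in $f^{-1}(c)$. Then $c$ would belong to $TK_\infty(f)$. ∎

Let $W$ be the normalization of the closure of the graph of $x\mapsto[df(x)]$ in $\mathbb P^n\times\mathbb P^{n-1}$. The projection $\pi:W\to\mathbb P^n$ is the normalized blow-up of the ideal generated by the forms
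$$\phi_j=y_0^{d-1}\,\partial_jf(x),\qquad j=1,\dots,n.$$
Let $Z$ be the effective Cartier divisor that this ideal defines on $W$. Then
$$Z\sim(d-1)h-\xi .\tag{7}$$
Since $h^n=1$ and $\xi^n=0$ on $W$, we get
$$Z\cdot\theta=(d-1)^n,\qquad\text{where }\ \theta=\sum_{i=0}^{n-1}(d-1)^ih^i\xi^{n-1-i}.\tag{8}$$
The classes $h$ and $\xi$ are globally generated, and $h+\xi$ is ample on $W$. So on every prime divisor each term of $\theta$ has non-negative degree, and $\theta$ has degree at least $1$.

### Proof of inequality (2)

We bound from below the contributions to (8) of distinct components of $Z$.

*Critical points.* Let $S$ be a component of $\operatorname{Sing}f$, of dimension $k$. Let $Z_S$ be the part of $Z$, with its multiplicities, whose components map onto $\overline S$. The description of Hilbert–Samuel multiplicity by the blow-up [Fu, §4.3] gives $\pi_*(\xi^{n-1-k}\cdot Z_S)=e_S[\overline S]$. Hence
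$$Z_S\cdot\theta\ \ge\ (d-1)^k\,h^k\xi^{n-1-k}\cdot Z_S\ =\ e_S(d-1)^k\deg S .$$

*Non-trivial values.* Let $c\in NK_\infty(f)$, and let $D'$ be a prime divisor of $\widetilde Y$ above $D_c$. Forgetting $\tau$ and $c$ induces a birational morphism $\widetilde Y\to W$. It does not contract $D'$, because $D_c$ has dimension $n-1$ in $\mathbb P^n\times\mathbb P^{n-1}$. Since $W$ is normal, the morphism is an isomorphism at the generic point of $D'$. Let $W_c\subset W$ be the corresponding prime divisor.

By (3), $\phi_j=y_0^d\,\tau\,p_j$ on $Y$. Both $y_0$ and $\tau$ vanish along $D'$. So the coefficient of $W_c$ in $Z$ is
$$d\cdot\operatorname{ord}_{D'}y_0+\operatorname{ord}_{D'}\tau\ \ge\ d+1 .$$
Thus $W_c$ contributes at least $d+1$ to (8).

The rational function $f$ equals $c$ along $W_c$, so the divisors $W_c$ are pairwise distinct. They lie over $\{y_0=0\}$, so none of them occurs in any $Z_S$. Adding the contributions proves (2). ∎

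### The lower bounds in Theorem C

Suppose that $g(x,y)$ has degree at most $d$, finitely many critical points, and $M$ asymptotic critical values. Put
$$f=g(x,y)+\sum_{i=3}^n\alpha_i\,(z_i^d-d\cdot z_i).$$
The polynomial $z^d-d\cdot z$ has $d-1$ distinct critical values. Fix each $z_i$ at one of its critical points. For general constants $\alpha_i$, we obtain $M(d-1)^{n-2}$ distinct elements of $K_\infty(f)$. They are non-trivial because $\operatorname{Sing}f$ is finite. It remains to choose $g$.

For $d=3$, take the classical example $g=x+x^2y$. It has no critical points, and the curve $y=-1/(2x)$, $x\to0$, shows that $0\in K_\infty(g)$. Hence $M(n,3)\ge2^{n-2}$, and (2) gives equality.

The general lower bound is trivial for $d<4$. Otherwise let $k=\lfloor\sqrt d\rfloor\ge2$. Choose $a(u)$ of degree $k$ with $k-1$ nondegenerate critical points $u_j$ and distinct critical values. Choose $b(x)$ of degree $k-1$ with simple roots $x_i$ such that the $(k-1)^2$ numbers $x_i+a(u_j)$ are distinct. Put
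$$g(x,y)=a\big(b(x)y\big)+x ,$$
which has degree $k^2\le d$. With $u=b(x)y$,
$$g_x=b'(x)\,y\,a'(u)+1,\qquad g_y=b(x)\,a'(u).$$
At a critical point we have $a'(u)\ne0$, so $b(x)=0$ and $u=0$. The equation $g_x=0$ then determines $y$. Hence $g$ has finitely many critical points.

By the implicit function theorem, the system
$$b(x)=su,\qquad b'(x)a'(u)=-s$$
has a holomorphic solution $(x(s),u(s))$ equal to $(x_i,u_j)$ at $s=0$. Indeed, its Jacobian determinant there is $b'(x_i)^2a''(u_j)\ne0$. Along the curve $(x(s),1/s)$ we have $g_x=0$, $g_y=O(s^2)$ and $g\to x_i+a(u_j)$ as $s\to0$. So $g$ has at least $(k-1)^2$ asymptotic critical values. This completes the proof of Theorem C. ∎

### Proof of Theorem D

The sections $\bar\sigma_q$, for $q\in V_2$, generate the rank $n-1$ bundle $\mathcal Q\otimes\pi^*\mathcal O(1)$ on $W$. Over $\mathbb C^n\setminus\operatorname{Sing}f$ the map $\pi$ is an isomorphism, and $\bar\sigma_q=0$ means $dq\in\mathbb C\,df$.

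Let $q$ be general. The zero locus of $\bar\sigma_q$ is non-empty, since it contains the critical point of $q$. By Lemma 3, it is a curve whose image under $\pi$ is the projective closure of $\Gamma_q$. The top Chern class is a positive integral combination of its components [Fu, §14.1]. Hence
$$\deg\Gamma_q\le\sum_{j=0}^{n-1}h^{n-j}\xi^j .$$
Since $Z$ is effective, (7) gives $h^{n-j}\xi^j\le(d-1)\,h^{n-j+1}\xi^{j-1}$ for $j\ge1$. So $h^{n-j}\xi^j\le(d-1)^j$, which proves the degree bound.

By definition, $TK_\infty(f)\cup L_q\subset K_\infty(f)$. Conversely, let $c\in NK_\infty(f)$. Apply Proposition 4 to $D_c$ with $e=2$ and $G=q$; since there are finitely many such $c$, one general $q$ serves for all of them. We obtain points $x_k\in\Gamma_q$ with
$$|x_k|\to\infty,\qquad f(x_k)\to c,\qquad|x_k|\,|df(x_k)|\to0 .$$
Infinitely many of them lie on one branch at infinity. The functions $f$ and $x_i\,\partial_jf$ are meromorphic on that branch, so the same limits hold along the whole branch. Thus $c\in L_q$.

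Finally, apply Lemma 3 to the components of $f^{-1}(c)\setminus\operatorname{Sing}f$, for each of the finitely many $c\in K(f)$. They have dimension $n-1$, so a general $\Gamma_q$ meets them in finite sets. Hence no component of $\Gamma_q$ lies in such a fibre, and every critical branch lies on a horizontal component. ∎

**Remark.** Hyperplane sections can create asymptotic critical values. For example, $f=x^2y^2+xz+x$ has $K(f)=\{0\}$, because $\langle(x,y,z)\rangle\,|f_z|\to0$ forces $x,xy,xz\to0$. Its restriction to the plane $z=\alpha y+\beta x$ has the asymptotic critical value $-\alpha^2/4$, reached along $x=-(\alpha y+1)/(2y^2+2\beta)$ as $y\to\infty$. So the description by successive sections in [JT, Theorem 1.1] has to be read with the generic coordinates depending on the value being tested. Theorems A and D need no such proviso.
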